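# A short proof of the Gaussian profile in the strongly coupled FitzHugh–Nagumo network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blaustein proved that the rescaled density of a strongly coupled FitzHugh–Nagumo network converges to a Gaussian profile in $L^1$, after integration in time, at rate $\sqrt\varepsilon$. We give a short, self-contained proof that uses no entropy, no logarithmic Sobolev inequality and no propagation of regularity. We discard the nonlinearity at a cost $O(\sqrt\varepsilon)$ in total variation and solve the remaining linear system explicitly. The resulting estimate holds pointwise in time and under weaker hypotheses. We also show that the rate $\sqrt\varepsilon$ is optimal.

## 1. Introduction

### Setting

Let $K\subset\mathbb R^d$ be compact, $0<\varepsilon\le1$, $a,c\in\mathbb R$ and $b>0$. At each position $z\in K$, the probability density $\mu^\varepsilon(t,z,v,w)$ solves

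$$
\partial_t\mu^\varepsilon+\partial_v\Big[\big(N(v)-w-\psi v+J-\lambda(v-V)\big)\mu^\varepsilon\Big]+\partial_w\big[(av-bw+c)\mu^\varepsilon\big]=\partial_v^2\mu^\varepsilon. \tag{1}
$$

Here $(V,W)(t,z)$ is the mean of $\mu^\varepsilon(t,z,\cdot)$, $\rho=\rho^\varepsilon(z)$ is the density of neurons, and

$$
\lambda=\frac{\rho}{\varepsilon},\qquad \psi=\int_K\Psi(z,z')\rho(z')\,dz',\qquad J=\int_K\Psi(z,z')\rho(z')V(t,z')\,dz'.
$$

By a *solution* we mean a weak solution in $C(\mathbb R_+\times K;L^1(\mathbb R^2))$ each of whose moments is bounded on every $[0,T]\times K$. The solutions considered in [B] are those of [BF, Theorem 2.3]. They belong to this class, since $\int e^{(v^2+w^2)/2}\mu^\varepsilon$ is bounded on every $[0,T]\times K$.

Following [B], define the rescaled density $\nu^\varepsilon$ by

$$
\nu^\varepsilon(t,z,v,w)=\theta\,\mu^\varepsilon(t,z,V+\theta v,W+w),\qquad \theta^2=\varepsilon(1-e^{-2\lambda t})+e^{-2\lambda t}.
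$$

Let $\bar\nu_0^\varepsilon$ be the $w$-marginal of the initial value $\nu_0^\varepsilon$. Let $M_\alpha$ be the centred Gaussian density of variance $1/\alpha$. Given probability densities $\bar\nu_0(z,\cdot)$, the solution of $\partial_t\bar\nu=b\,\partial_w(w\bar\nu)$ is $\bar\nu(t,z,w)=e^{bt}\bar\nu_0(z,e^{bt}w)$. The error and the initial mismatch are

$$
E(t,z)=\|\nu^\varepsilon(t,z)-M_\rho\otimes\bar\nu(t,z)\|_{L^1(\mathbb R^2)},\qquad d_0(z)=\|\bar\nu^\varepsilon_0(z)-\bar\nu_0(z)\|_{L^1(\mathbb R)}.
$$

We assume the following, uniformly in $\varepsilon$ and $z$.

* **(H1)** $N\in C^2(\mathbb R)$, $N(v)/v\to-\infty$ as $|v|\to\infty$, and $N(v)=O(|v|^p)$ at infinity for some $p\ge2$.
* **(H2)** $0<m_*\le\rho\le1/m_*$ and $\sup_z\int_K|\Psi(z,z')|\,dz'<\infty$.
* **(H3)** $\int(v^2+w^2)^p\mu_0^\varepsilon\le m_p$.
* **(H4)** For every $h\in\mathbb R$, both $\nu_0^\varepsilon(v,w+h)$ and $\nu_0^\varepsilon(v,w+hv)$ are within $m_1|h|$ of $\nu_0^\varepsilon$ in $L^1(\mathbb R^2)$.
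* **(H5)** $\|\partial_w(w\bar\nu_0)\|_{L^1(\mathbb R)}\le m_3$.

Constants $C$ depend only on $N,\Psi,a,b,c,m_*,m_p,m_1,m_3$, unless stated otherwise.

### Previous results

Concentration of the voltage under strong coupling was studied by Quiñinao and Touboul [QT]. Blaustein and Filbet [BF] identified the Gaussian profile in Wasserstein distance. Blaustein and Bouin [BB] obtained pointwise bounds on $\varepsilon\log\mu^\varepsilon$ for initially concentrated data. The strongest $L^1$ result I know of is the following.

**Theorem (Blaustein [B, Theorem 2.1]).** *Assume (H1)–(H5). Assume also the entropy bound $|\int\nu_0^\varepsilon\log\nu_0^\varepsilon|\le m_2^2$, the regularity $\bar\nu_0\in L^\infty(K;W^{2,1})$, and the further integrability conditions on $\Psi$ and $\mu_0^\varepsilon$ listed in [B]. Then for all $t\ge0$,*

$$
\sup_z\int_0^tE(s,z)\,ds\le2\sqrt2\,t\,\sup_z d_0^{1/2}+\sqrt\varepsilon\,\big(4\sqrt t\,m_2+Ce^{bt}\big). \tag{2}
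$$

To my knowledge the proof in [B] is the only one available. It starts from the moment bounds of [BF]. A free energy estimate, with the logarithmic Sobolev and Csiszár–Kullback inequalities, gives convergence to local equilibrium. A stability lemma for a modified relative entropy is then used twice: once to propagate equicontinuity in $w$, and once to control an auxiliary sheared marginal. A last argument compares that marginal with the true one.

### What is new

**Theorem 1.** *Under (H1)–(H5) alone, every solution satisfies, for all $t\ge0$ and $z\in K$,*

$$
E(t,z)\le d_0(z)+C\Big(\sqrt{\varepsilon(1+t)}+\varepsilon e^{bt}+\min\{1,\ \varepsilon^{-1/2}e^{-\lambda t}\}\Big). \tag{3}
$$

**This implies (2).** The minimum in (3) is at most $\varepsilon^{-1/4}e^{-\lambda t/2}$, whose integral over $\mathbb R_+$ is at most $C\varepsilon^{3/4}$. Hence

$$
\int_0^tE(s,z)\,ds\le t\,d_0+C\big(\sqrt\varepsilon\,(1+t)^{3/2}+\varepsilon e^{bt}\big)\le t\,d_0+C\sqrt\varepsilon\,e^{bt}.
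$$

Finally, $d_0\le\sqrt{2d_0}$ because $d_0\le2$.

Unlike (2), estimate (3) is pointwise in time and linear in $d_0$. It needs neither the entropy bound nor second derivatives of $\bar\nu_0$.

Section 2 contains the whole proof, including the moment bounds. Section 3 proves that the rate is optimal and returns to the original variables. The weighted $L^2$ estimates in [B] are separate results under different hypotheses, and are not treated here.

**Credit for the ingredients.** Lemma 2 is a short version of moment bounds in [BF]. Lemma 3 is an elementary form of the classical Girsanov–Pinsker bound; see [BRS, QRW] for related estimates. Its proof is the usual carré du champ computation [BGL]. The change of variable in Step 3 is the standard triangularisation of a linear slow–fast system [KKO]. The new point is that these tools reduce the theorem to an explicit linear system, so that regularity in $w$ is needed only at time zero.

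## 2. Proof of Theorem 1

By a cutoff and the moment assumption, the weak form of (1) holds for test functions that are $C^1$ in time and $C^2$ in $(v,w)$, and that grow at most polynomially together with these derivatives. In particular, $V$ and $W$ are $C^1$ in time, with

$$
V'=\int N(v)\mu^\varepsilon-W-\psi V+J,\qquad W'=aV-bW+c. \tag{4}
$$

Let $f_t(x,y)=\mu^\varepsilon(t,z,V+x,W+y)$ be the centred density, and write $\langle\cdot\rangle$ for integration against it. Then $f_0=\nu_0^\varepsilon$. Rescaling preserves the $L^1$ norm, so

$$
E(t,z)=\|f_t-M_{\rho/\theta^2}\otimes\bar\nu(t)\|_1 .
$$

By (1) and (4), test functions $u$ satisfy

$$
\frac d{dt}\langle u\rangle=\langle\partial_tu+Lu\rangle,\qquad L=\partial_x^2+(-\lambda x-y+F)\,\partial_x+(ax-by)\,\partial_y, \tag{5}
$$

where

$$
F(t,x)=N(V+x)-\langle N(V+x)\rangle-\psi x .
$$

### Step 1. The nonlinear term is small

**Lemma 2.** *For all $t$ and $z$,*

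$$
|V|+|W|+\langle|x|^{2p}+|y|^{2p}\rangle\le C,\qquad \langle|x|^{2p}\rangle^{1/p}+\langle F^2\rangle\le C(\varepsilon+e^{-2\lambda t}).
$$

*Proof.* Put $q=2p$, $m=\int(|v|^q+|w|^q)\mu^\varepsilon$ and $S=\sup_{[0,T]\times K}m<\infty$. Then $|\psi|\le C$ and $|J|\le CS^{1/q}$ on $[0,T]\times K$. The term of (1) containing $\lambda$ contributes to $m'/q$ the amount

$$
-\lambda\int\big(|v|^{q-2}v-|V|^{q-2}V\big)(v-V)\,\mu^\varepsilon\le0 .
$$

Apply Young's inequality to the other terms, and then use $N(v)/v\to-\infty$:

$$
\frac{m'}q\le\int\Big(|v|^{q-2}vN(v)+C|v|^q-\frac b2|w|^q\Big)\mu^\varepsilon+\frac b4S+C\le-\frac b2m+\frac b4S+C .
$$

Hence $S\le\max\{m_p,\ S/2+C\}$. So $S\le C$ independently of $T$, which gives the first bound.

By (H1), $N$ is bounded above on every half-line $[-r,\infty)$ and below on every $(-\infty,r]$. Since $V$ and $\langle N(V+x)\rangle$ are bounded, we get $xF\le C(1+x^2)$. For $Q=\langle|x|^q\rangle>0$, equation (5) and Hölder's inequality now give

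$$
\frac{Q'}q\le-\lambda Q+C\big\langle|x|^{q-2}(1+x^2+y^2)\big\rangle\le-\lambda Q+CQ^{1-1/p}.
$$

Thus $(Q^{1/p})'\le-2\lambda Q^{1/p}+C$, and so $Q^{1/p}\le C(\varepsilon+e^{-2\lambda t})$.

Finally, $F=g-\langle g\rangle$ with $g=N(V+x)-N(V)-\psi x$, and $|g|\le C(|x|+|x|^p)$. Since $Q\le C$, it follows that $\langle F^2\rangle\le\langle g^2\rangle\le C(Q^{1/p}+Q)\le CQ^{1/p}$. ∎

### Step 2. Removing the nonlinear term

Set $\delta(t)=(1-e^{-\lambda t})/\lambda$, so that $\delta(0)=0$, $\delta'=1-\lambda\delta$ and $0\le\delta\le1/\lambda$. Let $(X_0,Y_0)$ have density $f_0$, and let $B$ be an independent Brownian motion. Consider the linear system

$$
\begin{aligned}
dX&=\big(-\lambda X-Y-\delta\,(aX-bY)\big)\,dt+\sqrt2\,dB,\\
dY&=(aX-bY)\,dt .
\end{aligned} \tag{6}
$$

The small term containing $\delta$ will make the system triangular in Step 3. The generator of (6) is $L-G\,\partial_x$, where $G=F+\delta\,(ax-by)$. By Lemma 2,

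$$
R^2:=\int_0^t\langle G^2\rangle\,ds\le C\varepsilon(1+t). \tag{7}
$$

Write $\|\cdot\|$ for the total variation norm, normalised to equal the $L^1$ norm on densities.

**Lemma 3.** $\|f_t-\operatorname{Law}(X_t,Y_t)\|\le2R$.

*Proof.* Take $\varphi\in C_c^\infty(\mathbb R^2)$ with $|\varphi|\le1$. Let $u(s,x,y)$ be the expectation of $\varphi(X_t,Y_t)$ when (6) starts from $(x,y)$ at time $s\le t$. That solution is a deterministic linear function of $(x,y)$ plus a Gaussian vector not depending on $(x,y)$. So $u$ has bounded spatial derivatives of all orders, satisfies $|u|\le1$, and solves the backward equation $(\partial_s+L-G\partial_x)u=0$. Therefore

$$
(\partial_s+L)u=Gu_x,\qquad (\partial_s+L)u^2=2uGu_x+2u_x^2\ge u_x^2-G^2 .
$$

Applying (5) to $u^2$ gives $\int_0^t\langle u_x^2\rangle\,ds\le1+R^2$. Applying (5) to $u$ then gives

$$
\Big|\int\varphi f_t-\mathbb E\,\varphi(X_t,Y_t)\Big|=\Big|\int_0^t\langle Gu_x\rangle\,ds\Big|\le R\sqrt{1+R^2}.
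$$

This proves the lemma when $R\le1$. When $R>1$ it holds because the distance is at most $2$. ∎

### Step 3. Solving the linear system

Put $\xi=X+\delta Y$. Since $\delta'=1-\lambda\delta$, system (6) becomes

$$
d\xi=-\lambda\xi\,dt+\sqrt2\,dB,\qquad Y'=a\xi-(b+a\delta)Y,\qquad \xi_0=X_0 .
$$

With $\eta_t=\sqrt2\int_0^te^{-\lambda(t-s)}dB_s$ and $\Lambda(t)=bt+a\int_0^t\delta(s)\,ds$, we obtain

$$
X_t=e^{-\lambda t}X_0+\eta_t-\delta(t)Y_t,\qquad Y_t=e^{-\Lambda(t)}\,(Y_0+\gamma X_0+\zeta), \tag{8}
$$

where

$$
\gamma=a\int_0^te^{\Lambda(s)-\lambda s}\,ds,\qquad \zeta=a\int_0^te^{\Lambda(s)}\eta_s\,ds .
$$

Fix $t$. Since $E\le2$, in proving (3) we may assume that $\varepsilon e^{bt}\le1$ and $\varepsilon^{-1/2}e^{-\lambda t}\le1/2$. Then for $s\le t$,

$$
|\Lambda(s)-bs|\le|a|t/\lambda\le C\varepsilon e^{bt}\le C. \tag{9}
$$

Also $\mathbb E\,\eta_s\eta_r=(e^{-\lambda|s-r|}-e^{-\lambda(s+r)})/\lambda$. Consequently $\operatorname{Var}\eta_t\ge1/(2\lambda)$, and

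$$
|\gamma|\le C\varepsilon e^{bt},\qquad \mathbb E\,\zeta^2\le\frac C\lambda\int_0^te^{2bs}\int_0^se^{-\lambda(s-r)}\,dr\,ds\le C\varepsilon^2e^{2bt}. \tag{10}
$$

Let $\hat Y=e^{-\Lambda(t)}Y_0$, and let $Z$ have density $M_\rho$ and be independent of $(X_0,Y_0,B)$. We pass from $(X_t,Y_t)$ to the limit profile through

$$
U_1=\big(e^{-\lambda t}X_0+\eta_t-\delta(t)\hat Y,\ \hat Y\big),\qquad U_2=\big(e^{-\lambda t}Z+\eta_t,\ \hat Y\big).
$$

We use two basic properties of total variation distance. It does not increase when the same map is applied to both variables. It is also at most the average distance between their conditional laws given a common variable.

**(a) Condition on $B$.** This fixes $\eta_t$ and $\zeta$. By (8), $(X_t,Y_t)$ and $U_1$ are the images under one map of $(X_0,Y_0+\gamma X_0+\zeta)$ and $(X_0,Y_0)$. These have conditional densities $f_0(x,y-\gamma x-\zeta)$ and $f_0(x,y)$. By (H4) and (10),

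$$
\|\operatorname{Law}(X_t,Y_t)-\operatorname{Law}U_1\|\le m_1\big(|\gamma|+\mathbb E|\zeta|\big)\le C\varepsilon e^{bt}.
$$

**(b) Condition on $(X_0,Y_0,Z)$.** The second coordinates of $U_1$ and $U_2$ are now the same constant. Their first coordinates are translates of the Gaussian variable $\eta_t$. Since $\|M_\alpha(\cdot-h)-M_\alpha\|_1\le\sqrt\alpha\,|h|$,

$$
\|\operatorname{Law}U_1-\operatorname{Law}U_2\|\le\sqrt{2\lambda}\,\Big(e^{-\lambda t}\,\mathbb E|X_0-Z|+\lambda^{-1}\mathbb E|\hat Y|\Big)\le C\big(\varepsilon^{-1/2}e^{-\lambda t}+\sqrt\varepsilon\big).
$$

**(c) Identify the law of $U_2$.** Its coordinates are independent. The first is a centred Gaussian of variance

$$
e^{-2\lambda t}/\rho+(1-e^{-2\lambda t})/\lambda=\theta^2/\rho .
$$

The second has density $D_{\Lambda(t)}\bar\nu_0^\varepsilon$, where $D_rg(w)=e^rg(e^rw)$. The maps $D_r$ are isometries of $L^1$, they satisfy $\partial_rD_r\bar\nu_0=D_r\,\partial_w(w\bar\nu_0)$, and $\bar\nu(t)=D_{bt}\bar\nu_0$. By (H5) and (9),

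$$
\|\operatorname{Law}U_2-M_{\rho/\theta^2}\otimes\bar\nu(t)\|\le d_0+m_3|\Lambda(t)-bt|\le d_0+C\varepsilon e^{bt}.
$$

Adding (a), (b), (c) and the bound $C\sqrt{\varepsilon(1+t)}$ from Lemma 3 and (7) gives (3). ∎

## 3. Two complements

Nothing in this section is needed for Theorem 1 or for (2). We use the bound $\|M_\alpha-M_\beta\|_1\le|\log(\alpha/\beta)|$, which follows from $\alpha\,\partial_\alpha M_\alpha=\frac12(1-\alpha v^2)M_\alpha$.

### The rate is optimal

In [B], the rate $\sqrt\varepsilon$, rather than $\varepsilon$, is attributed to the Csiszár–Kullback inequality. In fact it cannot be improved for any admissible data.

**Proposition 4.** *Assume (H1)–(H3), and fix $t>0$, $z\in K$ and $\bar\nu_0$. Then*

$$
\liminf_{\varepsilon\to0}\ \varepsilon^{-1/2}\int_0^tE(s,z)\,ds>0 .
$$

*Proof.* Constants may now depend on $t$. On $I=[t/2,t]$, the quantity $\theta^2/\varepsilon-1$ is exponentially small. So it suffices to prove the lower bound for

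$$
e_*=\int_I\|f_s-M_\lambda\otimes\bar\nu(s)\|_1\,ds .
$$

Let $g=\arctan$, $r=\sqrt\lambda\,x$ and $u=g(r)g(y)$. Then $Lu=\lambda h-\sqrt\lambda\,k+\ell$, where

$$
h=\big(g''(r)-rg'(r)\big)g(y),\qquad k=g'(r)\,y\,g(y)\ge0,\qquad |\ell|\le C\big(\sqrt\lambda\,|F|+|x|+|y|\big).
$$

The function $h$ is bounded and has mean zero under $M_\lambda\otimes\bar\nu(s)$, so $\int_I\langle h\rangle\le Ce_*$. Lemma 2 gives $\int_I\langle|\ell|\rangle\le C$. Since $u$ is bounded, (5) yields

$$
\int_I\langle k\rangle\,ds\le C\sqrt\lambda\,e_*+C/\sqrt\lambda .
$$

On the other hand, $\int_I\langle k\rangle\ge\int_I\langle\min\{k,1\}\rangle\ge c_0-e_*$, where

$$
c_0=\int_I\iint\min\{g'(r)\,y\,g(y),1\}\,M_1(r)\,\bar\nu(s,y)\,dr\,dy\,ds>0
$$

does not depend on $\varepsilon$. Thus $e_*\ge(c_0-C/\sqrt\lambda)/(1+C\sqrt\lambda)$, which proves the claim. ∎

### The original variables

Let $m_*\le\rho^0\le1/m_*$, and let $(\mathcal V,\mathcal W)$ solve the limit system

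$$
\mathcal V'=N(\mathcal V)-\mathcal W-\int_K\Psi(z,z')\rho^0(z')\big(\mathcal V(z)-\mathcal V(z')\big)dz',\qquad \mathcal W'=a\mathcal V-b\mathcal W+c .
$$

We take it to be bounded on $\mathbb R_+\times K$, as it is in the setting of [B] by [BF, Theorem 2.6]. Let $\bar\mu_0(z,\cdot)$ be probability densities with mean $\mathcal W_0$ and with $\sup_z\|(1+|w|)\partial_w\bar\mu_0\|_1<\infty$. Then $\bar\nu_0=\bar\mu_0(\cdot+\mathcal W_0)$ satisfies (H5). Write $\bar\mu_0^\varepsilon$ for the $w$-marginal of $\mu_0^\varepsilon$, and set

$$
\mu=M_{\rho^0/\theta^2}(v-\mathcal V)\,\bar\nu(t,z,w-\mathcal W),\qquad \Delta_0=\sup_z\big(|V_0-\mathcal V_0|+|W_0-\mathcal W_0|+|\rho-\rho^0|\big).
$$

**Corollary 5.** *Under (H1)–(H4), with $C$ depending also on the limit data,*

$$
\sup_z\int_0^t\|\mu^\varepsilon-\mu\|_1\,ds\le Ce^{Ct}\Big(\sup_z\|\bar\mu_0^\varepsilon-\bar\mu_0\|_1+\sqrt\varepsilon+\frac{\Delta_0}{\sqrt\varepsilon}\Big).
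$$

*Proof.* Taylor's formula, $\langle x\rangle=0$ and Lemma 2 give

$$
|\langle N(V+x)\rangle-N(V)|\le C\langle x^2+|x|^p\rangle\le C(\varepsilon+e^{-2m_*t/\varepsilon}). \tag{11}
$$

Subtract the limit system from (4). Since $V$ and $\mathcal V$ are bounded, Gronwall's lemma gives

$$
\Delta(t):=\sup_z\big(|V-\mathcal V|+|W-\mathcal W|\big)\le Ce^{Ct}(\Delta_0+\varepsilon).
$$

Changing the variance and the two centres in turn, we obtain

$$
\|\mu^\varepsilon-\mu\|_1\le E+C\Delta_0+C(\theta^{-1}+e^{bt})\Delta(t).
$$

Now use $\theta\ge\sqrt\varepsilon$, $d_0\le\|\bar\mu_0^\varepsilon-\bar\mu_0\|_1+C\Delta_0$, and the integrated form of Theorem 1. ∎

This gives the conclusion of [B, Theorem 2.2] when $\Delta_0=O(\varepsilon)$. The arXiv text of that theorem asks only for $\Delta_0=O(\sqrt\varepsilon)$. This appears to be a misprint, since that condition is not sufficient.

To see this, take $\Psi=0$, $\rho=\rho^0=1$, $\mu_0^\varepsilon=M_2(v-\sqrt\varepsilon)M_2(w)$, $\mathcal V_0=0$ and $\bar\mu_0=M_2$. By (4), (11) and the bound on $\Delta$, we have $|V-\mathcal V-\sqrt\varepsilon|\le C(t\sqrt\varepsilon+\varepsilon)$ for $t\le1$. So on some fixed interval $[t_0/2,t_0]$, for small $\varepsilon$, we have $V-\mathcal V\ge\sqrt\varepsilon/2$ and $\theta^2\le2\varepsilon$. The Gaussians of variance $\theta^2$ centred at $V$ and at $\mathcal V$ then stay a fixed $L^1$ distance apart. By Theorem 1 the $v$-marginal of $\mu^\varepsilon$ approaches the first, so $\int_0^{t_0}\|\mu^\varepsilon-\mu\|_1\,ds$ does not tend to zero.
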